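\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\H{\mathcal H}
\def\V{\mathcal V}
\def\E{\mathcal E}
\def\A{\mathcal A}
\def\K{\mathcal K}
\def\x{\mathbf x}
\def\vol{\mathrm{vol}}
\def\im{\mathrm{Im}}
\def\Fill{\mathrm{Fill}}
\def\bF{\mathbf F}
\def\bM{\mathbf M}
\DeclareMathOperator*{\osc}{osc}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{cord}{Corollary D}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\title[Translating and eternal solutions]{Sharp rigidity for translating and eternal solutions to Lagrangian mean curvature flow}
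\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a Lagrangian translating solution in $\C^n$ is minimal if it is static, or if it has bounded area ratios and mean curvature in $L^{n+1}$. The exponent is optimal in every dimension, and no assumption is made on topology, curvature, exactness or the range of the Lagrangian angle. The static case holds for all zero-Maslov eternal solutions. These results follow from an interior estimate for the oscillation of the Lagrangian angle in terms of the $L^2$ norm of the mean curvature.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Type II singularities of Lagrangian mean curvature flow are modelled on eternal solutions. It is therefore useful to know how little an eternal solution can move, on large scales, without being at rest. The first case to understand is that of a {\em translating solution}, that is, a Lagrangian $L\subset\C^n$ with $H=e_1^\bot$, so that $L_t=L+te_1$ moves by mean curvature. Here $e_1$ is the unit vector along the $x_1$-axis. For such a solution the $x_1$-axis plays the role of time, and so we measure its size in the regions
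$$D_R:=\{x\in\C^n\,|\,|x_1|<R^2,\ |x-x_1e_1|<R\}.$$
The following example shows what one can hope to prove.

\begin{example}\label{ex}
For every $n\geq2$, Joyce, Lee and Tsui \cite{JLT} constructed translating solutions in $\C^n$ which are diffeomorphic to $\R^n$ and are not minimal. We check in Appendix \ref{appB} that one of them satisfies, for all $R\geq 1$,
$$\H^n(L\cap D_R)\leq CR^{n+1},\qquad \int_{L\cap D_R}|H|^2d\mu\leq CR^{n-1},$$
and has $|H|\in L^p$ for every $p>n+1$.
\end{example}

We say that $L$ satisfies condition (V) if, for some $\Lambda$,
\begin{equation*}
(V)\qquad \H^n(L\cap D_R)\leq\Lambda R^{n+1}\quad\mbox{for all }R\geq1.
\end{equation*}
This holds whenever $L$ has bounded area ratios, because $D_R$ is covered by $CR$ balls of radius $2R$. We also need a notion due to Neves and Tian.

\begin{defi}\label{static}
An eternal solution $(L_t)_{t\in\R}$ is {\em static} if, for some sequence $R_i\to\infty$, the area measures of $R_i^{-1}L_{-R_i^2}$ and of $R_i^{-1}L_{R_i^2}$ converge to the same Radon measure $\mu$, and $\mu$ is a cone: $\mu(rA)=r^n\mu(A)$ for all $r>0$ and all Borel sets $A$.
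\end{defi}

The definition in \cite{NT} is more restrictive, as it asks for convergence to one union of planes at all times. Neves and Tian considered translating solutions in $\C^2$ with finite first Betti number, bounded Lagrangian angle, quadratic area growth and bounded second fundamental form. They proved \cite[Theorem A]{NT} that such a solution is a plane if $|H|\in L^2$, or if it is static and almost-calibrated. We prove the following.

\begin{thma}
Let $L$ be a connected, properly immersed Lagrangian translating solution in $\C^n$, $n\geq 2$. Assume one of the following.
\begin{itemize}
\item[(i)] $L$ is static.
\item[(ii)] $L$ satisfies (V) and $\displaystyle\liminf_{R\to\infty}R^{1-n}\int_{L\cap D_R}|H|^2d\mu=0$.
\item[(iii)] $L$ satisfies (V) and $\displaystyle\int_L|H|^pd\mu<\infty$ for some $0<p\leq n+1$.
\item[(iv)] $n=2$, $\displaystyle\sup_{R\geq1}R^{-2}\H^2(L\cap B_R(0))<\infty$ and $\displaystyle\int_L|H|^2d\mu<\infty$.
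\end{itemize}
Then $L$ is the product of a line parallel to $e_1$ with a Special Lagrangian in $\C^{n-1}$. In particular, $L$ is a plane when $n=2$.
\end{thma}

Parts (i) and (iv) contain the theorem of Neves and Tian. By Example \ref{ex}, the rate in (ii) and the exponent in (iii) are optimal for every $n$; for surfaces the critical exponent is $3$. The grim-reaper, which motivates the almost-calibrated hypothesis in \cite{NT}, does not contradict (i). Its blow-downs converge to a double plane at negative times and to zero at positive times, so it is not static.

The closest later results that we know of are the following. Han, Li, Sun and Zhou \cite{HLSZ} proved that a complete translating surface in $\R^4$ with quadratic area growth, finite genus and $|H|\in L^2$ is a plane. Y.~Han \cite{Han} proved that properly immersed translating solutions with finite total curvature are planes, in every dimension and codimension. These two theorems do not need the Lagrangian condition, but they need control of the topology or of the full second fundamental form. In the Lagrangian case there are rigidity theorems assuming weighted integrability of $H$ \cite{LiLuoSun} or nonnegative scalar curvature \cite{Qiu}. Following work of Lambert, Lotay and Schulze \cite{LLS} and of Lotay, Schulze and Sz\'ekelyhidi \cite{LSS} on exact ancient solutions, Yuan \cite{Yuan} classified the exact, almost-calibrated, embedded translating solutions whose blow-down is a pair of planes meeting along a line (with an extra hypothesis in some cases when $n\geq4$). In Theorem A the blow-down may have any multiplicity and any singularities.

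Parts (i)--(iii) have little to do with translation invariance. For a subset $U$ of space-time, define the {\em volume} and the {\em energy} of a flow in $U$ by
$$\V(U):=\iint_Ud\mu\,dt,\qquad\E(U):=\iint_U|H|^2d\mu\,dt,$$
and set $P_R:=B_R(0)\times(-R^2,R^2)$. All flows in this paper are smooth, properly immersed and of zero-Maslov class, with Lagrangian angle $\theta$ (see Section \ref{basic}).

\begin{thmb}
Let $(L_t)_{t\in\R}$ be a connected eternal solution in $\C^n$. If $R_i\to\infty$ and $\V(P_{R_i})\leq\Lambda R_i^{n+2}$ for all $i$, then
$$\sup\theta-\inf\theta\leq C(n,\Lambda)\,\liminf_{i\to\infty}\left(R_i^{-n}\E(P_{R_i})\right)^{\frac1{4n+3}}.$$
If $(L_t)_{t\in\R}$ is static, then it is a stationary Special Lagrangian.
\end{thmb}

This comes from a local estimate, which is the main point of the paper.

\begin{thmc}
Let $\K$ be a compact subset of an open set $U\subset\C^n\times I$, and let $(L_t)_{t\in I}$ be a flow with $\V(U)\leq\Lambda$. If $\Sigma$ is a connected subset of the space-time track lying over $\K$, then
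$$\osc_\Sigma\theta\leq C\,\E(U)^{\frac1{4n+3}},\qquad C=C(n,\Lambda,\K,U).$$
\end{thmc}

Thus two sheets with different angles cannot be joined by a neck that is invisible both in the past and in the future. Theorem C also applies to finite-time singularities.

\begin{cord}
Let $(L_t)_{0\leq t<T}$ be a flow in $\C^n$ with uniformly bounded area ratios and bounded Lagrangian angle. Given $x_0\in\C^n$ and $r_i\to0$, set $L^i_s:=r_i^{-1}(L_{T+r_i^2s}-x_0)$. Then, for all $R>0$ and $s_1<s_2<0$,
$$\lim_{i\to\infty}\ \sup_{s_1\leq s\leq s_2}\ \sup_{\Sigma}\ \osc_\Sigma\theta=0,$$
where $\Sigma$ ranges over the connected components of $L^i_s\cap B_R(0)$.
\end{cord}

Neves \cite[Theorem B]{neves} showed that such components have a single limiting angle, in the sense of measures and for almost every $s$, when $L_0$ is rational and almost-calibrated. Chang, Qiu and Zhang have a version for closed rational flows without the almost-calibrated condition (see the account in \cite[Section 1.3]{CQZ}). Corollary D needs neither hypothesis, and the convergence is uniform.

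Those arguments rest on a primitive of the Liouville form, which is why they need exactness or rationality. We use the holomorphic volume form $\Omega$ instead. The level set $\{\theta=b\}$ is an $n$-dimensional cycle in space-time, and the integral of $\im(e^{-ib}\Omega)$ over it is the energy carried by the angle $b$. Because $\Omega$ is closed, this integral is controlled by the volume needed to fill the cycle. We bound that volume by a power, greater than one, of the energy carried by nearby angles. The difficulty is that $\partial_t\theta$ is not controlled, so we have no useful bound for the area of the cycle and cannot apply the isoperimetric inequality.

Here is the plan. Section \ref{basic} contains the basic identities. In Section \ref{filling} we show that fillings of a level set at one scale can be glued into a filling at the next scale. The tool is the deformation of Federer and Fleming \cite{FF}, averaged over translations as in White \cite{white}. In Section \ref{gapsection} we sum over scales and run an iteration of De Giorgi type \cite{DG}. The results above are deduced in Section \ref{final}.

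\subsection{Open questions}
We do not know whether the area hypotheses in parts (ii)--(iv) of Theorem A can be dropped. In particular, is every properly immersed Lagrangian translating solution in $\C^2$ with $|H|\in L^2$ a plane? We have also made no attempt to optimize the exponent $1/(4n+3)$. Does Theorem C hold with every exponent less than $1/2$?

\section{Definitions and basic identities}\label{basic}

Let $n\geq2$. We write $z_j=x_j+iy_j$ for the coordinates of $\C^n$, $J$ and $\omega$ for its complex and symplectic structures, and $\Omega=dz_1\wedge\cdots\wedge dz_n$.

Let $L$ be an oriented $n$-manifold without boundary, $I$ an open interval, and $M:=L\times I$. By a {\em flow} we mean a smooth family of Lagrangian immersions $F_t\colon L\to\C^n$, $t\in I$, such that
\begin{itemize}
\item $\partial_tF=H$, and the map $X:=(F,t)\colon M\to\C^n\times I$ is proper;
\item $F_t^*\Omega=e^{i\theta}\vol_t$ for a smooth function $\theta\colon M\to\R$.
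\end{itemize}
We call $M$ the space-time track and orient it by $dt\wedge\vol_t$. Subsets of $\C^n$ or of $\C^n\times I$ are pulled back to $L$ or $M$ without further mention. In particular, areas are counted with multiplicity, and connectedness refers to $L$ or $M$. The area measure at time $t$ is $\mu_t$. It is standard (see \cite{neves}) that
$$H=J\nabla\theta,\qquad\partial_t\theta=\Delta\theta,\qquad\partial_t\,d\mu=-|H|^2d\mu.$$

For points $q=(x,t)$ and $q'=(x',t')$ of space-time, let
$$d(q,q'):=\max\{|x-x'|,|t-t'|^{1/2}\},$$
and let $P_r(q)$ be the open ball of radius $r$ for this metric. We denote by $\V_{a,\delta}(U)$ and $\E_{a,\delta}(U)$ the volume and the energy of $U\cap\{|\theta-a|<\delta\}$.

For $b\in\R$ and a compactly supported smooth $n$-form $\psi$ on $\C^n\times I$, set
$$Z_b(\psi):=\int_{\{\theta>b\}}X^*d\psi.$$
If $b$ is a regular value of $\theta$, then by Stokes' Theorem $Z_b$ is integration over the oriented $n$-manifold $\{\theta=b\}\subset M$.

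\begin{prop}\label{identities}
Let $\phi$ be a smooth function on $\C^n\times I$ with compact support in the space variable.
\begin{itemize}
\item[(i)] If $g=g(\theta)$ is smooth and complex-valued, then
$$\frac d{dt}\int\phi g\,d\mu=\int\Big(g\,\partial_t\phi+g\langle D\phi,H\rangle-g'\langle\nabla\phi,\nabla\theta\rangle-(g''+g)\phi|H|^2\Big)d\mu.$$
\item[(ii)] If $\phi$ has compact support in space-time and $f\in C_c(\R)$, then
$$\iint\phi f(\theta)|H|^2d\mu\,dt=\int_\R f(b)\,Z_b\big(\phi\,\im(e^{-ib}\Omega)\big)\,db.$$
\end{itemize}
\end{prop}

\begin{proof}
The first identity follows from the evolution equations and an integration by parts. For the second, $\Omega$ is complex linear and $\partial_tF=J\nabla\theta$, so
$$X^*\Omega=e^{i\theta}\left(\vol_t+i\,dt\wedge\iota_{\nabla\theta}\vol_t\right).$$
Therefore
$$d\theta\wedge\im(e^{-i\theta}X^*\Omega)=-|H|^2\,dt\wedge\vol_t.$$
Let $G(a):=\int_{-\infty}^af(b)e^{-ib}db$. Stokes' Theorem, applied to $\phi\,\im(G(\theta)X^*\Omega)$, gives
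$$\iint\phi f(\theta)|H|^2d\mu\,dt=\int_Md\phi\wedge\im(G(\theta)X^*\Omega),$$
and (ii) follows from Fubini's Theorem.
\end{proof}

Let $\Phi_{x_0,T}(x,t):=(4\pi(T-t))^{-n/2}\exp\left(-\frac{|x-x_0|^2}{4(T-t)}\right)$. Huisken's monotonicity formula \cite{huisken,ecker} states that, for $t<T$ and every $C^2$ function $f$ on $M$ with compact support in space,
\begin{equation}\label{huisken}
\frac d{dt}\int f\Phi_{x_0,T}\,d\mu=\int\left((\partial_t-\Delta)f-f\Big|H+\frac{(\x-\x_0)^\bot}{2(T-t)}\Big|^2\right)\Phi_{x_0,T}\,d\mu.
\end{equation}

\begin{lemm}\label{mono}
Let $q_0=(x_0,t_0)$, $P:=P_R(q_0)\subset\C^n\times I$, $0<r\leq R/4$ and $|t-t_0|\leq r^2$. There is $C=C(n)$ such that
\begin{equation}\label{mono1}
r^{-n}\mu_t(B_r(x_0))\leq CR^{-n-2}\V(P)
\end{equation}
and, for all $a\in\R$ and $\delta>0$,
\begin{multline}\label{mono2}
r^{-n}\mu_t\big(B_r(x_0)\cap\{|\theta-a|\leq\delta/2\}\big)\\
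\leq CR^{-n-2}\V_{a,\delta}(P)+\frac C{\delta^2}\iint_{P\cap\{|\theta-a|<\delta\}}\frac{|H|^2}{(r+d(X,q_0))^n}\,d\mu\,dt.
\end{multline}
\end{lemm}

\begin{proof}
Let $0\leq\phi\leq1$ be supported in $P$ and equal to $1$ on $P_{R/2}(q_0)$, with $|\partial_t\phi|+|D\phi|^2+|D^2\phi|\leq CR^{-2}$. Let $0\leq w\leq1$ be supported in $(a-\delta,a+\delta)$ and equal to $1$ on $[a-\delta/2,a+\delta/2]$, with $|w'|^2+|w''|\leq C\delta^{-2}$. For $f=\phi\,w(\theta)$ we have
$$(\partial_t-\Delta)f=w\,(\partial_t-\Delta)\phi-2w'\langle\nabla\phi,\nabla\theta\rangle-\phi w''|H|^2.$$
This vanishes outside $P\cap\{|\theta-a|<\delta\}$. On that set it is at most
$$CR^{-2}\mathbf 1_{P\setminus P_{R/2}(q_0)}+C\delta^{-2}|H|^2.$$
The kernel $\Phi=\Phi_{x_0,t_0+2r^2}$ satisfies $\Phi\leq C(r+d(\cdot,q_0))^{-n}$ up to time $t_0+r^2$, and $\Phi\geq C^{-1}r^{-n}$ on $B_r(x_0)$ at time $t$. Integrating \eqref{huisken} from $t_0-R^2$ to $t$ gives \eqref{mono2}. The same argument with $w\equiv1$ gives \eqref{mono1}.
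\end{proof}

\begin{defi}
A flow is {\em $\Lambda$-bounded} in $U\subset\C^n\times I$ if, whenever $P_r(x_0,t_0)\subset U$,
$$\sup_{|t-t_0|<r^2}\mu_t(B_r(x_0))\leq\Lambda r^n\quad\mbox{and}\quad\E(P_r(x_0,t_0))\leq\Lambda r^n.$$
\end{defi}

This condition is preserved by translations and parabolic dilations.

\begin{lemm}\label{bounded}
If $P_R(q)\subset\C^n\times I$ and $\V(P_R(q))\leq\Lambda R^{n+2}$, then the flow is $C(n)\Lambda$-bounded in $P_{R/20}(q)$.
\end{lemm}

\begin{proof}
Let $P_r(q_0)\subset P_{R/20}(q)$. By \eqref{mono1} with radii $2r$ and $R/2$, we have $\mu_t(B_{2r}(x_0))\leq C\Lambda r^n$ for $|t-t_0|\leq4r^2$. Let $\phi$ be a cutoff supported in $P_{2r}(q_0)$ and equal to $1$ on $P_r(q_0)$. Proposition \ref{identities} (i), applied to $\phi^2$ with $g\equiv1$, gives
$$\iint\phi^2|H|^2d\mu\,dt\leq4\iint\big(|D\phi|^2+|\phi\,\partial_t\phi|\big)d\mu\,dt\leq C\Lambda r^n.\qedhere$$
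\end{proof}

Finally, let $L$ be a connected, properly immersed translating solution. Any local choice of Lagrangian angle satisfies $\nabla\theta=-Je_1^\bot=-\nabla y_1$, so the globally defined function $e^{2i(\theta+y_1)}$ is constant. Hence $L$ is orientable and has the single-valued angle $\theta=\theta_0-y_1$ for some constant $\theta_0$. The vector field $e_1^\top$ is bounded, hence complete. After reparametrizing along it, $L_t=L+te_1$ is a flow in our sense.

\section{Filling Theorem}\label{filling}

In this section $b$ is a regular value of $\theta$ and $Z:=Z_b$. We set
$$N:=2n+1,\qquad\lambda:=6n.$$
We work with parabolic boxes whose duration is shortened by a factor $\tau\in(0,1)$, to be chosen. For $\rho>0$, define $\Psi_\rho\colon\R^N\to\C^n\times\R$ by $\Psi_\rho(x,s):=(\rho x,\tau\rho^2s)$, and set
$$\Gamma_\rho:=\Psi_\rho(\Z^N),\quad Q_\rho(q):=q+\Psi_\rho\big((-1,1)^N\big),\quad Q^*_\rho(q):=q+\Psi_\rho\big((-2,2)^N\big).$$
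Note that $Q_\rho^*(q)\subset P_{\lambda\rho/2}(q)$, and that $\Gamma_\rho\subset\Gamma_{\rho/K}$ for every positive integer $K$.

\begin{defi}
Let $\Fill_\rho(q)$ be the supremum of $|Z(\psi)|$ over all smooth $n$-forms $\psi$ with compact support in $Q_\rho(q)$ and $\sup|\Psi_\rho^*d\psi|\leq1$.
\end{defi}

By duality, this is the normalized volume needed to fill $Z$ in $Q_\rho(q)$. If the flow is $\Lambda$-bounded in $P_{\lambda\rho}(q)$, then
\begin{equation}\label{trivial}
\Fill_\rho(q)\leq C(n)\Lambda.
\end{equation}
Indeed, write $d\psi=\alpha_0+dt\wedge\alpha_1$, where $\alpha_0$ and $\alpha_1$ do not involve $dt$. Then $|\alpha_0|\leq\rho^{-n-1}$, $|\alpha_1|\leq\tau^{-1}\rho^{-n-2}$, and $|X^*d\psi|\leq|\alpha_0||H|+|\alpha_1|$ with respect to $d\mu\,dt$. The box has volume at most $C\Lambda\tau\rho^{n+2}$ and energy at most $C\Lambda\rho^n$, so \eqref{trivial} follows from the Cauchy--Schwarz inequality.

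\begin{thm}\label{glue}
There is a constant $C_0=C_0(n)$ with the following property. For every integer $K\geq10$ and every $\Lambda$, there are $\tau,\eta\in(0,1)$ such that, if $q\in\Gamma_\rho$, the flow is $\Lambda$-bounded in $P:=P_{\lambda\rho}(q)$, and
\begin{equation}\label{quiet}
\rho^{-n-2}\V_{b,\delta}(P)+\delta^{-2}\rho^{-n}\E_{b,\delta}(P)\leq\eta
\end{equation}
for some $\delta\in(0,1]$, then
$$\Fill_\rho(q)\leq C_0K^{-n-1}\sum_{q'\in\Gamma_{\rho/K}\cap Q^*_\rho(q)}\Fill_{\rho/K}(q').$$
\end{thm}

It is essential that $C_0$ does not depend on $K$, and that $\tau$ and $\eta$ do not depend on $\delta$.

\begin{proof}
After a translation and a parabolic dilation, $q=0$ and $\rho=K$. We use the coordinates $y=(x,s)\in\R^N$, where $t=\tau s$. In these coordinates $\Gamma_1=\Z^N$ and
$$Q:=Q_K(0)=(-K,K)^{2n}\times(-K^2,K^2),\qquad Q^*_K(0)=2Q.$$
Distances in $\R^N$ are measured in the maximum norm. Let $B\subset B'$ be the balls in $\C^n$ about the origin with radii $\lambda K/2$ and $\lambda K$. For a current $S$ in $B'$, let $\bM(S)$ be its mass in $B'$, and set
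$$\bF(S):=\sup\{|S(\alpha)|\,:\,\alpha\mbox{ has compact support in }B,\ |\alpha|+|d\alpha|\leq1\}.$$
Denote by $T_s$ the $n$-current in $\C^n$ given by the part of $L_{\tau s}$ where $\theta>b$. We first show that $T_s$ is almost closed and almost independent of $s$.

\begin{lemm}\label{slices}
Given $\kappa>0$, we can choose $\tau$ and $\eta$, depending only on $n$, $K$, $\Lambda$ and $\kappa$, so that each of
$$\int_{-2K^2\tau}^{2K^2\tau}\int_{B'}|H|\,d\mu\,dt,\qquad\int_{-2K^2}^{2K^2}\bF(\partial T_s)\,ds,\qquad\int_{1-2K^2}^{2K^2}\bF(T_s-T_{s-1})\,ds$$
is at most $\kappa$.
\end{lemm}

\begin{proof}
In this proof $C=C(n,K,\Lambda)$. By the Cauchy--Schwarz inequality, the first integral is at most $C\sqrt\tau$. For $|s|<2K^2$ set
$$v(s):=\int_{B'\cap\{|\theta-b|<\delta\}}(1+\delta^{-2}|H|^2)\,d\mu_{\tau s}.$$
By \eqref{quiet} we have $\int v\,ds\leq\eta':=K^{n+2}\eta/\tau$.

By the coarea formula and Sard's Theorem, for each $s$ there is a regular value $b(s)\in(b-\delta,b+\delta)$ of $\theta(\cdot,\tau s)$ whose level set has $(n-1)$-dimensional measure at most $v(s)$ in $B'$. Let $T'_s$ be the current given by the part of $L_{\tau s}$ where $\theta>b(s)$. Then
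\begin{equation}\label{prime}
\bM(T_s-T'_s)\leq v(s),\qquad\bM(\partial T'_s)\leq v(s).
\end{equation}
Thus $\bF(\partial T_s)\leq2v(s)$, and the second integral is at most $2\eta'$.

Let $0\leq u\leq1$ be smooth, equal to $0$ below $b-\delta$ and to $1$ above $b+\delta$, with $|u'|^2+|u''|\leq C\delta^{-2}$. Put $g:=u(\theta)e^{i\theta}$. Then $|g'|\leq1+|u'|$, and
$$g''+g=(u''+2iu')e^{i\theta}$$
is bounded by $C\delta^{-2}$ and vanishes unless $|\theta-b|<\delta$. Let $\phi\in C_c^\infty(B')$ satisfy $|\phi|+|D\phi|\leq1$. By Proposition \ref{identities} (i), the integral $\int\phi g\,d\mu$ changes by at most $C\sqrt\tau+C\eta'$ between the times $\tau(s-1)$ and $\tau s$. At time $\tau s$, this integral differs from $T'_s(\phi\,\Omega)$ by at most $v(s)$. Hence $S:=T'_s-T'_{s-1}$ satisfies
$$|S(\phi\,\Omega)|\leq v(s)+v(s-1)+C\sqrt\tau+C\eta'.$$
Moreover, $S$ is an integer multiplicity current with Lagrangian tangent planes, $\bM(S)\leq C$, and $\bM(\partial S)\leq v(s)+v(s-1)$.

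Lemma \ref{detect} provides $\kappa_1\in(0,1)$, depending only on $n,K,\Lambda,\kappa$, such that $\bF(S)\leq\kappa/(8K^2)$ whenever $\bM(\partial S)\leq1$ and $|S(\phi\,\Omega)|\leq\kappa_1$ for all $\phi$ as above. Fix $\tau$ with $C\sqrt\tau\leq\min\{\kappa,\kappa_1/3\}$, and require $C\eta'\leq\kappa_1/3$. Then $\bF(S)\leq\kappa/(8K^2)$ unless $v(s)+v(s-1)>\kappa_1/3$. The exceptional values of $s$ form a set of measure at most $6\eta'/\kappa_1$, and for them we use $\bF(S)\leq C$. In view of \eqref{prime}, the third integral is at most
$$\kappa/2+C\eta'/\kappa_1+2\eta'.$$
It remains to take $\eta$ small.
\end{proof}

Next we push $Z$ onto the integer grid. For $0<\nu<1$, let $\pi\colon\R\to\R$ be a smooth nondecreasing function with $\pi(r+1)=\pi(r)+1$ and $\pi=0$ on $[0,1-\nu]$. For $\xi\in[0,1]^N$, set
$$\Pi_\xi(y):=\big(\pi(y_1-\xi_1),\ldots,\pi(y_N-\xi_N)\big),\qquad W_\xi(y):=\prod_{i=1}^N\big(1+\pi'(y_i-\xi_i)\big).$$
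The map $\Pi_\xi$ moves points by at most $2$. Its differential is diagonal, with all minors bounded by $W_\xi$. Whatever the value of $\nu$,
\begin{equation}\label{average}
\int_{[0,1]^N}W_\xi(y)\,d\xi=2^N\quad\mbox{for every }y.
\end{equation}
We also fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,1/4]$ and $\chi=1$ on $[3/4,\infty)$, and we set $\beta(r):=\chi(r+1)-\chi(r)$. The integer translates of $\beta$ form a partition of unity.

\begin{lemm}\label{vanish}
If $\kappa=\kappa(n,K)$ in Lemma \ref{slices} is small enough, then there are $\nu>0$ and a set $G\subset[0,1]^N$ of measure at least $1/2$ such that
$$Z(\Pi_\xi^*\psi)=0$$
for all $\xi\in G$ and all $n$-forms $\psi$ with compact support in $Q$.
\end{lemm}

\begin{proof}
An $n$-cell of the grid has the form $\sigma=c+[0,1]^{\mathcal J}$, where $c\in\Z^N$ and $\mathcal J\subset\{1,\ldots,N\}$ has $n$ elements. Associate to it the form
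$$\psi_\sigma:=\prod_{i\notin\mathcal J}\beta(y_i-c_i)\ \bigwedge_{i\in\mathcal J}\chi'(y_i-c_i)\,dy_i.$$
Its integral over $\sigma$ is $1$, and its integral over any other $n$-cell is $0$. If $\sigma$ meets $Q$, then $\psi_\sigma$ is supported within distance $2$ of $Q$. Since $K\geq10$, everything below takes place inside $2Q$.

Let $Y$ be the compact part of the $n$-manifold $\{\theta=b\}$ lying over the closure of $2Q$. The projection of $X(Y)$ to any $n+1$ coordinates has measure zero. So, for almost every $\xi$, no point of $X(Y)$ has $y_i-\xi_i\in\Z$ for $n+1$ values of $i$. By compactness, for such a $\xi$ and all small $\nu$, no point of $X(Y)$ has $\mathrm{dist}(y_i-\xi_i,\Z)\leq\nu$ for $n+1$ values of $i$. Fix $\nu$ so that the set $G_1$ of those $\xi$ with this last property has measure at least $3/4$.

For $\xi\in G_1$, the map $\Pi_\xi\circ X$ sends $Y$ into the $n$-skeleton of the grid. If $\sigma$ is an $n$-cell within distance $2$ of $Q$, then the preimage of the open cell is an open subset of $\{\theta=b\}$ that is mapped properly to the open cell, with some degree $d_\sigma\in\Z$. On the preimage of the $(n-1)$-skeleton, the map has rank less than $n$ almost everywhere. Therefore
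\begin{equation}\label{degree}
Z(\Pi_\xi^*\psi)=\sum_\sigma d_\sigma\int_\sigma\psi
\end{equation}
for every $\psi$ supported within distance $2$ of $Q$. In particular, $d_\sigma=Z(\Pi_\xi^*\psi_\sigma)$ if $\sigma$ meets $Q$.

We claim that, for each $\sigma$ meeting $Q$,
\begin{equation}\label{claim}
\int_{[0,1]^N}|Z(\Pi_\xi^*\psi_\sigma)|\,d\xi\leq C(n)\kappa.
\end{equation}
Write $\xi=(\xi',\xi_N)$ and set
$$k(s):=\chi'\big(\pi(s-\xi_N)-c_N\big)\,\pi'(s-\xi_N),\qquad h(s):=\beta\big(\pi(s-\xi_N)-c_N\big).$$
Then $k\geq0$, $\int_0^1k(s)\,d\xi_N\leq1$ for each $s$, and $h'(s)=k(s+1)-k(s)$. The form $\Pi^*_\xi\psi_\sigma$ equals $\alpha_{\xi'}\wedge k\,ds$ if $N\in\mathcal J$, and $h\,\alpha_{\xi'}$ if $N\notin\mathcal J$. Here $\alpha_{\xi'}$ is a form on $\C^n$ with compact support in $B$, and
$$\int\big(|\alpha_{\xi'}|+|d\alpha_{\xi'}|\big)(x)\,d\xi'\leq C(n)\quad\mbox{for every }x,$$
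as in \eqref{average}. Testing a current $S$ with the smooth form $\int\mathrm{sign}(S(\alpha_{\xi'}))\,\alpha_{\xi'}\,d\xi'$ shows that
$$\int|S(\alpha_{\xi'})|\,d\xi'\leq C(n)\bF(S).$$
If $N\in\mathcal J$, the definition of $Z$ gives
$$Z(\Pi^*_\xi\psi_\sigma)=\pm\int k(s)\,\partial T_s(\alpha_{\xi'})\,ds.$$
If $N\notin\mathcal J$, it gives
\begin{align*}
|Z(\Pi^*_\xi\psi_\sigma)|&\leq\left|\int h'(s)\,T_s(\alpha_{\xi'})\,ds\right|+\iint h\,|d\alpha_{\xi'}|\,|H|\,d\mu\,dt\\
&=\left|\int k(s)\,(T_{s-1}-T_s)(\alpha_{\xi'})\,ds\right|+\iint h\,|d\alpha_{\xi'}|\,|H|\,d\mu\,dt.
\end{align*}
In both cases \eqref{claim} follows by integrating in $\xi$ and using Lemma \ref{slices}.

The number of cells meeting $Q$ depends only on $n$ and $K$. So, if $\kappa(n,K)$ is small, the set $G_2$ of those $\xi$ with $|Z(\Pi^*_\xi\psi_\sigma)|<1$ for all these cells has measure at least $3/4$. For $\xi\in G:=G_1\cap G_2$ the corresponding integers $d_\sigma$ vanish, and the lemma follows from \eqref{degree}.
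\end{proof}

We can now finish the proof of the theorem. From here on, $C$ depends only on $n$. Let $\psi$ have compact support in $Q$ and satisfy $|\Psi_K^*d\psi|\leq1$. In the coordinates $y$, the map $\Psi_K$ is $(x,s)\mapsto(Kx,K^2s)$, and so
$$|d\psi|\leq K^{-n-1}.$$
Let $\mathcal I_\xi$ be the homotopy operator of the straight-line homotopy from the identity to $\Pi_\xi$. For every form $\alpha$,
$$\Pi_\xi^*\alpha-\alpha=d\mathcal I_\xi\alpha+\mathcal I_\xi d\alpha,\qquad|\mathcal I_\xi\alpha|+|\Pi_\xi^*\alpha|\leq CW_\xi\sup|\alpha|.$$
Because $Z$ vanishes on exact forms, Lemma \ref{vanish} gives $Z(\psi)=-Z(\mathcal I_\xi d\psi)$ for all $\xi\in G$. Thus $Z(\psi)=-Z(\zeta)$, where
$$\zeta:=\frac1{|G|}\int_G\mathcal I_\xi d\psi\,d\xi,\qquad d\zeta=\frac1{|G|}\int_G(\Pi_\xi^*d\psi-d\psi)\,d\xi.$$
The form $\zeta$ is smooth and supported within distance $2$ of $Q$. By \eqref{average},
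$$|\zeta|+|d\zeta|\leq CK^{-n-1}.$$
The functions $\beta_c(y):=\prod_i\beta(y_i-c_i)$, $c\in\Z^N$, form a partition of unity, and $\beta_c$ has compact support in $Q_1(c)$. Hence
$$|Z(\psi)|\leq\sum_{c\in\Z^N\cap2Q}|Z(\beta_c\zeta)|\leq CK^{-n-1}\sum_{c\in\Z^N\cap2Q}\Fill_1(c).\qedhere$$
\end{proof}

\section{Small energy implies a gap}\label{gapsection}

We show that every value attained by $\theta$ is visible at large scales, either in the volume or in the energy.

\begin{thm}\label{gap}
For every $\Lambda$ there is $\varepsilon=\varepsilon(n,\Lambda)>0$ with the following property. Let $p\in M$, $q=X(p)$ and $a=\theta(p)$, and suppose that the flow is $\Lambda$-bounded in $P_r(q)$. Then, for every $\delta\in(0,1]$,
$$\V_{a,\delta}(P_r(q))>\varepsilon\,r^{n+2}\qquad\mbox{or}\qquad\E_{a,\delta}(P_r(q))>\varepsilon\,\delta^{4n+3}r^n.$$
\end{thm}

The proof is an iteration of the next estimate. Set $\gamma:=1/(4n+1)$.

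\begin{prop}\label{step}
There are $\varepsilon_1>0$, $c\in(0,1/8)$ and $C$, depending only on $n$ and $\Lambda$, with the following property. Suppose that the flow is $\Lambda$-bounded in $P_1$, and that $\V_{a,\delta}(P_1)\leq\varepsilon_1$ for some $a\in\R$ and $\delta\in(0,1]$. Then, with $e:=\delta^{-2}\E_{a,\delta}(P_1)$,
$$\V_{a,\delta/8}(P_c)\leq Ce^{1+\gamma}\qquad\mbox{and}\qquad\E_{a,\delta/8}(P_c)\leq C\delta\,e^{1+\gamma}.$$
\end{prop}

\begin{proof}
Fix an integer $K=K(n)\geq10$ with $4^NC_0\leq K^{1/2}$, and let $\tau$ and $\eta$ be given by Theorem \ref{glue}. Set $\rho_k:=K^{-k}/(6\lambda)$.

We define finite sets $\A_k\subset\Gamma_{\rho_k}$ by induction, starting from $\A_0:=\{0\}$. A point $q\in\A_k$ is called {\em stopped} if
$$\delta^{-2}\E_{a,\delta}(P_{5\lambda\rho_k}(q))>\varepsilon_1K^{-k/4}\rho_k^n,$$
and {\em free} otherwise. The {\em children} of a free point $q$ are the points of $\Gamma_{\rho_{k+1}}\cap Q^*_{\rho_k}(q)$, and $\A_{k+1}$ is the set of all children of free points of $\A_k$. A point is the child of at most $4^N$ points. Every $q\in\A_k$ has, for each $j<k$, a free ancestor $q_j\in\A_j$ with
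\begin{equation}\label{ancestor}
d(q,q_j)<\tfrac12\lambda(\rho_j+\rho_{j+1}+\cdots)<\lambda\rho_j.
\end{equation}
In particular, all the cylinders above lie in $P_1$.

Let $N_k$ be the number of stopped points in $\A_k$. The cylinders $P_{5\lambda\rho_k}(q)$, $q\in\Gamma_{\rho_k}$, overlap at most $C(n,\tau)$ times. Hence
$$N_k\leq Ce\,K^{k(n+1/4)},$$
where $C$ depends on $n$, $\tau$ and $\varepsilon_1$. If $N_k\neq0$, this forces $K^{-k/4}\leq(Ce)^\gamma$. Summing a geometric series, we obtain
\begin{equation}\label{count}
\sum_{k\geq0}K^{-k(n+1/2)}N_k\leq Ce\sum_{k:\,N_k\neq0}K^{-k/4}\leq Ce^{1+\gamma}.
\end{equation}

Now let $q=(x,t)\in\A_k$ be free. By \eqref{ancestor},
$$\delta^{-2}\E_{a,\delta}(P_{4\lambda\rho_j}(q))\leq\varepsilon_1K^{-j/4}\rho_j^n\quad\mbox{for }0\leq j\leq k.$$
Apply \eqref{mono2} at $q$ with $R=4\lambda\rho_0$ and $r=\lambda\rho_k$, and split the last integral along the cylinders $P_{4\lambda\rho_j}(q)$. Since $\sum_jK^{-j/4}$ converges, we get
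\begin{equation}\label{thin}
\mu_{t'}\big(B_{\lambda\rho_k}(x)\cap\{|\theta-a|\leq\delta/2\}\big)\leq C_1\varepsilon_1\rho_k^n\quad\mbox{for }|t'-t|\leq(\lambda\rho_k)^2,
\end{equation}
where $C_1=C_1(n)$. We fix $\varepsilon_1=\varepsilon_1(n,\Lambda)$ so small that the following two statements hold.
\begin{itemize}
\item[(a)] If $q\in\A_k$ is free and $|b-a|<\delta/4$, then \eqref{quiet} holds at $q$ with $\rho=\rho_k$ and with $\delta/4$ in place of $\delta$.
\item[(b)] There is $k_1$, depending on the flow, such that $Q_{\rho_{k_1}}(q)$ does not meet $X(\{|\theta-a|\leq\delta/4\})$ for any free $q\in\A_{k_1}$.
\end{itemize}
Statement (a) follows from \eqref{thin} and the definition of a free point. To see (b), note that the part of $\{|\theta-a|\leq\delta/4\}$ lying over the closure of $P_{1/2}$ is compact. By smoothness, there is $r_0>0$ such that, for every $(x',t')$ in its image and every $r\leq r_0$,
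$$\mu_{t'}\big(B_r(x')\cap\{|\theta-a|\leq\delta/2\}\big)\geq\tfrac12\H^n(B_1^n)\,r^n,$$
where $B_1^n$ is the unit ball of $\R^n$. If $(x',t')\in Q_{\rho_k}(q)$ and $\rho_k\leq r_0$, then $B_{\rho_k}(x')\subset B_{\lambda\rho_k}(x)$. This contradicts \eqref{thin} once $C_1\varepsilon_1<\frac12\H^n(B_1^n)$.

The box of a free point is covered by the boxes of its children. So, by (b), the part of $\{|\theta-a|\leq\delta/4\}$ lying over $Q_{\rho_0}(0)$ is covered by the boxes of stopped points. Using \eqref{count},
\begin{equation}\label{volume}
\V_{a,\delta/4}(Q_{\rho_0}(0))\leq C\sum_kN_k\rho_k^{n+2}\leq Ce^{1+\gamma}.
\end{equation}

Next, let $b$ be a regular value of $\theta$ with $|b-a|<\delta/4$, and set
$$S_k:=\sum_{q\in\A_k}\Fill_{\rho_k}(q),$$
computed for $Z_b$. At stopped points we use \eqref{trivial}. At free points we use Theorem \ref{glue}, which applies by (a). The choice of $K$ gives
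$$S_k\leq CN_k+4^NC_0K^{-n-1}S_{k+1}\leq CN_k+K^{-n-1/2}S_{k+1}.$$
By (b) we also have $S_{k_1}\leq CN_{k_1}$. Therefore, by \eqref{count},
\begin{equation}\label{fill}
\Fill_{\rho_0}(0)=S_0\leq C\sum_kK^{-k(n+1/2)}N_k\leq Ce^{1+\gamma},
\end{equation}
with $C=C(n,\Lambda)$.

Set $c:=\sqrt\tau\rho_0/2$. Fix a cutoff $\phi\geq0$ with compact support in $Q_{\rho_0}(0)$ and equal to $1$ on $P_c$. Let $0\leq f\leq1$ be continuous, supported in $(a-\delta/4,a+\delta/4)$ and equal to $1$ on $[a-\delta/8,a+\delta/8]$. By Proposition \ref{identities} (ii), Sard's Theorem and \eqref{fill},
$$\E_{a,\delta/8}(P_c)\leq\int f(b)\,Z_b\big(\phi\,\im(e^{-ib}\Omega)\big)\,db\leq C\delta\,e^{1+\gamma}.$$
Together with \eqref{volume}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
We may assume that $q=0$ and $r=1$. Set $\delta_j:=8^{-j}\delta$ and
$$v_j:=c^{-j(n+2)}\V_{a,\delta_j}(P_{c^j}),\qquad e_j:=\delta_j^{-2}c^{-jn}\E_{a,\delta_j}(P_{c^j}).$$
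Applying Proposition \ref{step} to the rescaled flow, we find $C_2=C_2(n,\Lambda)$ such that, whenever $v_j\leq\varepsilon_1$,
$$v_{j+1}\leq C_2e_j^{1+\gamma},\qquad e_{j+1}\leq C_28^j\delta^{-1}e_j^{1+\gamma}.$$
Choose $\varepsilon\leq\min\{1,\varepsilon_1\}$ with $C_2\varepsilon^\gamma\leq8^{-1/\gamma}$ and $C_2\varepsilon\leq\varepsilon_1$. If the theorem fails, then $v_0\leq\varepsilon$ and $e_0\leq\varepsilon\delta^{1/\gamma}$. By induction,
$$e_j\leq8^{-j/\gamma}e_0\qquad\mbox{and}\qquad v_{j+1}\leq8^{-j/\gamma}\varepsilon_1$$
for all $j$, and so $v_j\to0$.

On the other hand, the flow is smooth at $p$. For large $j$, the local sheet through $p$ has volume at least $C(n)^{-1}c^{j(n+2)}$ in $P_{c^j}$, and on this part of the sheet $|\theta-a|=O(c^j)$. Since $c<1/8$, this is less than $\delta_j$ for large $j$. Hence $\liminf v_j>0$, a contradiction.
\end{proof}

\section{Proof of main theorems}\label{final}

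\begin{proof}[Proof of Theorem C]
In this proof $C=C(n,\Lambda,\K,U)$. Choose $r>0$ so that $P_{60r}(q)\subset U$ for all $q\in\K$. By Lemma \ref{bounded}, the flow is $C$-bounded in $P_{3r}(q)$ for all $q\in\K$. Let $U'$ be the union of the cylinders $P_r(q)$, $q\in\K$. It is covered by a fixed finite number of cylinders $P_{2r}(q)$ with $q\in\K$, so $\E(U')\leq C$.

The set $\theta(\Sigma)$ is an interval, whose length we denote by $\ell$. Given $\delta\in(0,1]$, it contains $m\geq\ell/(2\delta)$ values $a_1,\ldots,a_m$ at mutual distance at least $2\delta$. By Theorem \ref{gap}, each $a_i$ satisfies
$$\V_{a_i,\delta}(U')\geq C^{-1}\qquad\mbox{or}\qquad\E_{a_i,\delta}(U')\geq C^{-1}\delta^{4n+3}.$$
The sets $\{|\theta-a_i|<\delta\}$ are disjoint, and so
$$\ell\leq2\delta m\leq C\delta\left(1+\delta^{-4n-3}\E(U')\right).$$
Take $\delta=\min\{1,\E(U')^{1/(4n+3)}\}$, or let $\delta\to0$ if $\E(U')=0$. Since $\E(U')\leq C$, we obtain $\ell\leq C\E(U')^{1/(4n+3)}$.
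\end{proof}

\begin{proof}[Proof of Theorem B]
Any two points of $M$ are joined by a path, and this path lies over $P_{R_i/2}$ for all large $i$. The first statement follows from Theorem C, applied to the flows $L^i_s:=R_i^{-1}L_{R_i^2s}$ with $U=P_1$ and $\K$ the closure of $P_{1/2}$.

Now assume that the solution is static, and let $R_i$ and $\mu$ be as in Definition \ref{static}. It suffices to show that the flows $L^i_s$ have bounded volume in $P_1$ and that their energy in $P_1$ tends to zero. We use the cutoff of Brakke and Ecker \cite{ecker},
$$\phi_R(x,s):=\left(1-\frac{|x|^2+2ns}{R^2}\right)_+^3,$$
which satisfies $(\partial_s-\Delta)\phi_R\leq0$. For large $R$ we have $\phi_R\geq1/2$ on $P_1$. Let $T\in\{2,3\}$. By \eqref{huisken}, $\int_{L^i_s}\phi_R\Phi_{0,T}\,d\mu$ is nonincreasing for $s\in[-1,1]$, which bounds the volume in $P_1$. The same formula gives
\begin{multline*}
\limsup_{i\to\infty}\int_{-1}^1\int_{L^i_s\cap B_1(0)}\Big|H+\frac{\x^\bot}{2(T-s)}\Big|^2d\mu\,ds\\
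\leq C(n)\left(\int(\phi_R\Phi_{0,T})(\cdot,-1)\,d\mu-\int(\phi_R\Phi_{0,T})(\cdot,1)\,d\mu\right),
\end{multline*}
where the last two integrals are taken against the limit measure. Because this measure is a cone, $\int\Phi_{0,T}(\cdot,s)\,d\mu$ is finite and independent of $s$. So the right-hand side tends to zero as $R\to\infty$. Thus $2(T-s)H+\x^\bot$ tends to zero in $L^2$ over $P_1$, both for $T=2$ and for $T=3$. Subtracting, we see that $H$ tends to zero in $L^2$ over $P_1$.
\end{proof}

\begin{rmk}\label{automatic}
By Lemma \ref{bounded}, the volume bound in Theorem B implies $\E(P_{R_i/20})\leq C\Lambda R_i^n$. Applying the theorem with the radii $R_i/20$, we get $\sup\theta-\inf\theta\leq C(n,\Lambda)$. So the Lagrangian angle of a connected eternal solution with bounded area ratios is automatically bounded.
\end{rmk}

\begin{proof}[Proof of Theorem A]
It suffices to show that $\theta$ is constant. In that case $e_1^\bot=H=0$ and $y_1$ is constant, so $L$ is the product of a line with a Special Lagrangian in $\C^{n-1}$. When $n=2$ the latter is a line.

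Case (i) is contained in Theorem B.

For case (ii), let $R\geq1$. For $x\in L$, the set of times $t$ with $(x+te_1,t)\in P_R$ has length at most $2R$, and it is empty unless $x\in D_{2R}$. Hence
$$\V(P_R)\leq2R\,\H^n(L\cap D_{2R}),\qquad\E(P_R)\leq2R\int_{L\cap D_{2R}}|H|^2d\mu,$$
and Theorem B applies.

In case (iii) we have $|H|\in L^{n+1}$, because $|H|\leq1$. For every compact set $A\subset L$, H\"older's inequality and (V) give
$$R^{1-n}\int_{L\cap D_R}|H|^2d\mu\leq R^{1-n}\int_A|H|^2d\mu+\Lambda^{\frac{n-1}{n+1}}\left(\int_{L\setminus A}|H|^{n+1}d\mu\right)^{\frac2{n+1}}.$$
Letting $R\to\infty$ and then letting $A$ exhaust $L$, we are reduced to case (ii).

Case (iv) does not follow from Theorem B, because area growth is assumed about one point only, but it has a short direct proof. In an oriented orthonormal frame of $L$, the components of $dz_1$ and $dz_2$ are the rows of a unitary matrix with determinant $e^{i\theta}$. This means that $e^{-i\theta}dz_2=\ast d\bar z_1$ on $L$, and so
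$$\im(e^{-i\theta}dz_2)=-\ast dy_1=\ast d\theta.$$
If $b$ is a regular value of $\theta$ and $\mathcal C$ is a compact component of $\{\theta=b\}$, then
$$0=\int_{\mathcal C}\im(e^{-ib}dz_2)=\pm\int_{\mathcal C}|\nabla\theta|\,d\H^1,$$
which is absurd. Thus every component of a regular level set is unbounded.

We conclude with the coarea argument of \cite[Section 5]{NT}. Suppose that $\theta$ is not constant. Then for some $r_0$ it takes, in $B_{r_0}(0)$, all the values in an interval of length $\ell>0$. For $r\geq r_0$, almost every one of the corresponding level sets crosses $A_r:=L\cap\{r\leq|x|\leq2r\}$. Therefore
$$\ell\,r\leq\int_{A_r}|H|\,d\mu\leq Cr\left(\int_{A_r}|H|^2d\mu\right)^{1/2},$$
which is impossible for large $r$.
\end{proof}

\begin{proof}[Proof of Corollary D]
Let $U:=B_{R+1}(0)\times(s_1-1,s_2/2)$, and let $\K$ be the closure of $B_R(0)\times[s_1,s_2]$. The rescaled flows have uniformly bounded volume in $U$. By \cite[Lemma 5.4]{neves}, for a zero-Maslov flow with bounded angle and bounded area ratios, the energy of the rescaled flows tends to zero on every compact subset of $\C^n\times(-\infty,0)$. (This is \eqref{huisken} with $f=\theta^2$, which shows that $\iint|H|^2\Phi_{x_0,T}\,d\mu\,dt$ is finite.) The result follows from Theorem C.
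\end{proof}

\appendix

\section{ }\label{appA}

The next lemma says that the form $\Omega$ alone detects Lagrangian integral currents. The balls $B\subset B'$ and the quantities $\bM$ and $\bF$ are as in the proof of Theorem \ref{glue}.

\begin{lemm}\label{detect}
Given $\Lambda,\kappa>0$, there is $\kappa_1>0$ with the following property. Let $S$ be an integer multiplicity rectifiable $n$-current in $B'$ whose tangent planes are almost everywhere Lagrangian, with $\bM(S)+\bM(\partial S)\leq\Lambda$. If $|S(\phi\,\Omega)|\leq\kappa_1$ for all $\phi\in C_c^\infty(B')$ with $|\phi|+|D\phi|\leq1$, then $\bF(S)\leq\kappa$.
\end{lemm}

\begin{proof}
Otherwise there is a sequence $S_i$ of such currents with $\bF(S_i)>\kappa$ and $S_i(\phi\,\Omega)\to0$ for every $\phi\in C_c^\infty(B')$. We use two standard facts about integer multiplicity currents with bounded mass and bounded boundary mass. First, a subsequence converges weakly to an integer multiplicity current $S$ \cite[Theorem 27.3]{Leon}. Second, weak convergence implies convergence in the flat metric on compact subsets \cite[Theorem 31.2]{Leon}, so that $\bF(S_i-S)\to0$.

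We have $S_i(\omega\wedge\alpha)=0$ for every compactly supported $(n-2)$-form $\alpha$, and this passes to the limit. Hence the unit tangent $n$-vector $\vec S$ is Lagrangian almost everywhere, and so $|\Omega(\vec S)|=1$ almost everywhere. But
$$\int\phi\,\Omega(\vec S)\,d\|S\|=S(\phi\,\Omega)=0$$
for all $\phi$. Thus $S=0$ and $\bF(S_i)\to0$, a contradiction.
\end{proof}

\section{ }\label{appB}

We verify the claims of Example \ref{ex}. Take all the parameters in \cite[Corollary I]{JLT} equal to one; the formulas below are also recorded in \cite[Section 2.2]{Yuan}. For $y\in\R$, let
$$\ell(y):=(1+y^2)^{1/2},\qquad g(y):=|y|\left(e^{y^2}(1+y^2)^{n-1}-1\right)^{-1/2}.$$
The function $g$ extends smoothly across $y=0$, is positive, and has Gaussian decay. Let $\theta'=-g$ and $\varphi'=g/\ell^2$. Then
$$(x,y)\in\R^{n-1}\times\R\ \longmapsto\ \left(\frac{y^2-|x|^2}2-i\theta(y),\ x\,\ell(y)e^{i\varphi(y)}\right)$$
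parametrizes a properly embedded translating solution $L$ whose Lagrangian angle is $\theta$, up to a constant. The induced metric is
$$\ell^2|dx|^2+\langle x,dx\rangle^2+\frac{y^2+g^2}{\ell^2}\,(\ell^2+|x|^2)\,dy^2.$$
Since $y^2+g^2$ is comparable to $\ell^2$, we have, up to factors bounded above and below,
$$d\mu\simeq\ell^{n-2}(\ell^2+|x|^2)\,dx\,dy,\qquad|H|^2\simeq\frac{g^2}{\ell^2+|x|^2}.$$
Therefore
$$\int_L|H|^pd\mu\simeq\iint g^p\ell^{n-2}(\ell^2+|x|^2)^{1-p/2}dx\,dy,$$
which is finite exactly when $p>n+1$. On $L\cap D_R$ with $R\geq1$ we have $|x|<R/\ell$ and $|y|<2R$. Hence
\begin{align*}
\H^n(L\cap D_R)&\leq C\int_{-2R}^{2R}\left(R^{n-1}\ell+R^{n+1}\ell^{-3}\right)dy\leq CR^{n+1},\\
\int_{L\cap D_R}|H|^2d\mu&\leq CR^{n-1}\int_\R g^2\ell^{-1}dy\leq CR^{n-1}.
\end{align*}

\end{document}
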